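\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{pro}{Property}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Secret-Key Generation in Many-to-One Networks with Arbitrary Sources: Optimal Stability Guarantees and Realizable Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

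\begin{abstract}
This paper considers $L$ selfish agents, each of which wants a long secret key with a base station, to be extracted from correlated observations by public discussion. Chou and Yener proved that the resulting coalitional game has a non-empty and achievable core when the agents' observations are conditionally independent given that of the base station. Without this hypothesis they treated only $L=2$. We treat every finite source and every $L$. The agents can always reach the maximal sum-rate while giving each coalition at least a fraction $1/\alpha_L$ of what it could secure alone, where $\alpha_L\le\sqrt L$ is an explicit constant that is optimal for every $L$. In particular, the core can be empty as soon as $L\ge3$. When it is not, all its points are achievable. We also find the weakest condition on a strictly increasing profile of mutual informations that guarantees a non-empty core. Finally, with one-way communication, the games that arise from sources are exactly the superadditive games, up to the boundary of that cone. The exception for the boundary is necessary when $L\ge5$, and with two-way communication superadditivity itself can fail.
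\end{abstract}

\section{Introduction}

When several terminals produce secret keys from correlated observations, what one of them extracts or discloses limits what the others can obtain. If the terminals are selfish, a joint protocol is credible only if no group of them does better by leaving it. Coalitional game theory expresses this requirement through the core.

In this paper, we study this question in the many-to-one model of Chou and Yener~\cite{CY}, which builds on the source model of~\cite{Maurer,AC}. Agent $l\in\cL=\{1,\dots,L\}$ observes $X_l$ and a base station observes $X_0$. The value $v(\cS)$ of a coalition $\cS$ is the largest sum-rate of individual keys that its members can share with the base station while hiding them from the other agents. The main results of~\cite{CY} assume the Markov chains
\begin{equation}\label{markov}
X_{\cS}-X_0-X_{\cS^c},\qquad \forall\cS\subseteq\cL .
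\end{equation}
They state that $v(\cS)=I(X_\cS;X_0|X_{\cS^c})$, that the game is convex and so has a non-empty core, and that every point of the core is achievable. Without~\eqref{markov}, the core is shown to be non-empty for $L=2$ and one-way communication~\cite[Section V]{CY}. The case $L>2$ is left open, with the observation that computing $v$ is at least as hard as the two-user problem of~\cite{Maurer}. We know of no later progress on this case. We show that the stability question can be settled without computing $v$ for each source.

For altruistic agents, the capacity region of the grand coalition was determined by Zhang, Liang, Lai, and Shamai~\cite{ZLLS}. Our coding lemma uses standard binning arguments, and we claim no novelty for it. On the game-theoretic side, Bachrach \emph{et al.}~\cite{CoS} showed that an abstract superadditive game can be stabilized by multiplying the value of the grand coalition by $\sqrt L$. Their result does not say whether a stabilizing allocation, once scaled down, lies in a capacity region, nor which games come from sources. Finally, Farr\`as \emph{et al.}~\cite{FHKP} showed that any monotone set function describes the information that groups of users hold about a secret. For key generation, we need in addition that the useful information of a coalition be independent of everything the other agents know.

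The paper makes four contributions.
(i) For every source, we give an achievable allocation of maximal sum-rate in which each coalition receives at least $v(\cS)/\alpha_L$, and we prove that $\alpha_L$ is optimal for every $L$ (Theorem~\ref{thm:approx}).
(ii) We replace~\eqref{markov} by a weaker condition on the numbers $I(X_\cS;X_0)$ under which the core is non-empty and achievable (Theorem~\ref{thm:bounds}). When these numbers increase strictly with $\cS$, no weaker condition on them suffices (Theorem~\ref{thm:criterion}).
(iii) We show that every strictly superadditive game is the value function of a source, which determines the set of one-way value functions up to its boundary. All superadditive games occur when $L\le3$, but not when $L\ge5$ (Theorem~\ref{thm:universal}).
(iv) We show that two agents can lose by merging when the base station is allowed to speak (Proposition~\ref{prop:twoway}).

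Section~\ref{sec:def} sets up the model. Section~\ref{sec:game} bounds the value function and constructs the allocation. Section~\ref{sec:any} constructs sources with prescribed games. Section~\ref{sec:two} is devoted to two-way communication, and Section~\ref{sec:concl} lists what remains open.

\section{Problem Statement}\label{sec:def}

Notation: Logarithms are in base $2$, and all random variables have finite alphabets. We write $\cS^c\triangleq\cL\setminus\cS$, $X_\cS\triangleq(X_i)_{i\in\cS}$, and $R(\cS)\triangleq\sum_{i\in\cS}R_i$. A set function $g$ is supermodular if $g(\cS)+g(\cT)\le g(\cS\cup\cT)+g(\cS\cap\cT)$ for all $\cS,\cT$, and submodular if $-g$ is supermodular. The variational distance is $\mathbb V(p,q)\triangleq\sum_x|p(x)-q(x)|$. Statement numbers for~\cite{CY} refer to its arXiv version.

\subsection{Secret-key generation by a coalition}

Consider a discrete memoryless source (DMS) with an arbitrary distribution $p_{X_\cL X_0}$. We recall the model of~\cite[Definitions 3 and 4]{CY}.

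\begin{defn}
In a strategy of length $N$ for $\cS\subseteq\cL$, Agent $i\in\cS$ observes $X_i^N$ and the base station observes $X_0^N$. These terminals send finitely many public messages in a fixed order. Each message is a possibly randomized function of its sender's observation and of the earlier messages. With $A$ denoting the transcript, Agent $i$ computes $K_i(X_i^N,A)\in\cK_i$ and the base station computes $\widehat K_i(X_0^N,A)$, $i\in\cS$.

The strategy is \emph{one-way} if the base station sends nothing. It is \emph{one-round} if, moreover, each agent sends a single message that depends only on its own observation.
\end{defn}

\begin{defn}
A tuple $(R_i)_{i\in\cS}\ge0$ is achievable by $\cS$ if there are strategies with $\liminf_N\frac1N\log|\cK_i|\ge R_i$, $i\in\cS$, such that
\begin{equation}\label{ach}
\PP[\widehat K_\cS\ne K_\cS]\to0,\qquad I(K_\cS;A,X_{\cS^c}^N)\to0,\qquad \sum_{i\in\cS}\log|\cK_i|-H(K_\cS)\to0 .
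\end{equation}
\end{defn}
The set of achievable tuples is closed, by a diagonal argument.

\subsection{The coalitional game}

Let $v^{\leftrightarrow}(\cS)$ be the largest sum-rate achievable by $\cS$, and let $v^{\to}(\cS)$ be the largest one achievable with one-way strategies. These are the value functions of Sections II and V of~\cite{CY}, respectively. \emph{A statement about $v$ holds for both $v^\to$ and $v^\leftrightarrow$.}

A game is a function $g:2^\cL\to\mathbb R_+$ with $g(\emptyset)=0$. It is \emph{convex} if it is supermodular, and \emph{superadditive} if $g(\cS)+g(\cT)\le g(\cS\cup\cT)$ for all disjoint $\cS,\cT$. It is \emph{strictly superadditive} if it is positive on non-empty sets and this inequality is strict for non-empty $\cS,\cT$. Its core is
\[
\cC(g)\triangleq\{R\in\mathbb R^L: R(\cL)=g(\cL)\text{ and }R(\cS)\ge g(\cS),\ \forall\cS\subseteq\cL\}.
\]
We call $f(\cS)\triangleq I(X_\cS;X_0)$ the \emph{profile} of the source, and we define
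\begin{align}
\ell(\cS)&\triangleq I(X_\cS;X_0)-I(X_\cS;X_{\cS^c}),\\
c(\cS)&\triangleq I(X_\cS;X_0X_{\cS^c})=f(\cL)-\ell(\cS^c).\label{cut}
\end{align}
For any nondecreasing $f$ with $f(\emptyset)=0$, we also define
\begin{equation}\label{uf}
u_f(\cS)\triangleq\min_{\cT\subseteq\cS^c}\,[f(\cS\cup\cT)-f(\cT)].
\end{equation}
When $f$ is the profile of a source, $u_f(\cS)=\min_{\cT\subseteq\cS^c}I(X_\cS;X_0|X_\cT)$.

\section{Game analysis}\label{sec:game}

Section~\ref{sec:bounds} bounds the value function and locates the core. Section~\ref{sec:share} introduces a family of sources for which the value function can be computed. Section~\ref{sec:alloc} gives the optimal stability guarantee.

\subsection{Bounds on the value function and on the core}\label{sec:bounds}

We begin with two elementary properties. The second is due to Edmonds~\cite{Edmonds}.

\begin{pro}\label{pro:u}
The game $u_f$ is superadditive, $u_f\le f$, and $u_f(\cL)=f(\cL)$.
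\end{pro}
\begin{proof}
For pairwise disjoint $\cS,\cS',\cT$, we have
\[
f(\cS\cup\cS'\cup\cT)-f(\cT)=[f(\cS\cup\cS'\cup\cT)-f(\cS'\cup\cT)]+[f(\cS'\cup\cT)-f(\cT)]\ge u_f(\cS)+u_f(\cS').
\]
For the other claims, take $\cT=\emptyset$ in~\eqref{uf}, which is the only choice when $\cS=\cL$.
\end{proof}

\begin{pro}\label{pro:ed}
Let $\phi$ be submodular on $2^\cS$ with $\phi(\emptyset)=0$. If $R\ge0$ satisfies $R(\cT)\le\phi(\cT)$ for all $\cT\subseteq\cS$, then some $R'\ge R$ satisfies the same constraints and $R'(\cS)=\phi(\cS)$.
\end{pro}
\begin{proof}
Increase the coordinates one at a time until each belongs to a set whose constraint is tight. By submodularity, a union of tight sets is tight.
\end{proof}

All our achievability results come from the following lemma.

\begin{lem}\label{lem:code}
Let $\cS\subseteq\cL$, let $U_i$ be a function of $X_i$ for $i\in\cS$, and define
\[
h(\cT)\triangleq H(U_\cT|X_{\cS^c})-H(U_\cT|U_{\cS\setminus\cT}X_0),\qquad\cT\subseteq\cS .
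\]
With one-round strategies, coalition $\cS$ achieves
\begin{itemize}
\item[(a)] every $R\ge0$ such that $R(\cT)\le h(\cT)$ for all $\cT\subseteq\cS$;
\item[(b)] a sum-rate of at least $h(\cS)=I(U_\cS;X_0)-I(U_\cS;X_{\cS^c})$.
\end{itemize}
\end{lem}
\begin{proof}
See Appendix~\ref{app:code}.
\end{proof}

For $\cS=\cL$ and $U_i=X_i$ we have $h=c$. Hence, the grand coalition achieves every point of
\begin{equation}\label{region}
\mathcal R\triangleq\{R\ge0: R(\cD)\le c(\cD),\ \forall\cD\subseteq\cL\},
\end{equation}
which is the cut-set region of~\cite{ZLLS}. In the other direction, merging the agents of $\cS$ into one terminal and applying the two-user converse of~\cite{Maurer,AC} gives
\begin{equation}\label{conv}
v(\cS)\le I(X_\cS;X_0|J)\quad\text{for every function $J$ of $X_{\cS^c}$},
\end{equation}
because a key that is hidden from $X^N_{\cS^c}$ is hidden from $J^N$.

\begin{thm}\label{thm:bounds}
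For every DMS with profile $f$, we have $\ell\le v\le u_f$ and $v(\cL)=I(X_\cL;X_0)$. Moreover,
\[
\cC(u_f)\subseteq\cC(v)\subseteq\mathcal R .
\]
Thus, every point of the core is achievable in one round, and the core is non-empty whenever $\cC(u_f)$ is.
\end{thm}
\begin{proof}
The lower bound is Lemma~\ref{lem:code}(b) with $U_i=X_i$, and the upper bound is~\eqref{conv} with $J=X_\cT$. The two bounds agree at $\cL$, which gives $v(\cL)$ and the first inclusion. If $R\in\cC(v)$, then $R_i\ge v(\{i\})\ge0$, and by~\eqref{cut}
\[
R(\cD)=f(\cL)-R(\cD^c)\le f(\cL)-\ell(\cD^c)=c(\cD).\qedhere
\]
\end{proof}

\begin{rem}
If $f$ is submodular, then $u_f(\cS)=f(\cL)-f(\cS^c)$. If $f$ is supermodular, then $u_f=f$. In both cases $u_f$ is convex, so that $\cC(u_f)\ne\emptyset$ by~\cite{Shapley}. The first case contains~\eqref{markov}, under which $f(\cS)=H(X_\cS)-\sum_{i\in\cS}H(X_i|X_0)$.
\end{rem}

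The exact formulas of~\cite[Theorems 1 and 2]{CY} also hold under a weaker hypothesis. Let $J_\cS\triangleq p_{X_\cS|X_{\cS^c}}(\cdot|X_{\cS^c})$ be the posterior distribution of $X_\cS$ given $X_{\cS^c}$, viewed as a random variable.

\begin{cor}
If $X_\cS-X_0-J_\cS$ for all $\cS$, then $v=\ell$, the game is convex, and its core is the non-empty set $\{R:\ell(\cS)\le R(\cS)\le c(\cS),\ \forall\cS\subseteq\cL\}$. This hypothesis holds under~\eqref{markov}, and also for independent $X_1,\dots,X_L$ with arbitrary $X_0$.
\end{cor}
\begin{proof}
By~\eqref{conv}, $v(\cS)\le I(X_\cS;X_0J_\cS)-I(X_\cS;J_\cS)=\ell(\cS)$. The function $\ell(\cS)=H(X_\cL)-H(X_{\cS^c})-H(X_\cS|X_0)$ is supermodular, so the core is non-empty~\cite{Shapley}. Its description follows from~\eqref{cut}. Finally, $J_\cS$ is a function of $X_{\cS^c}$, and it is constant when the agents are independent.
\end{proof}

\subsection{Sources built from secret sharing}\label{sec:share}

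A \emph{system} consists of random variables $X_0$ and $(\xi_j)_{j\in\cJ}$, where $\cJ$ is finite and each $\xi_j$ is attached to a non-empty set $\cT_j\subseteq\cL$. It defines a DMS through additive secret sharing~\cite{BL}, as follows. Identify the alphabet of $\xi_j$ with a cyclic group. Independently for each $j$, draw shares $(\xi_{j,i})_{i\in\cT_j}$ uniformly at random subject to their sum being $\xi_j$. Agent $i$ observes $X_i\triangleq(\xi_{j,i})_{j:\,i\in\cT_j}$. We write
\[
\cJ_\cS\triangleq\{j\in\cJ:\cT_j\subseteq\cS\},\qquad Y_\cS\triangleq\xi_{\cJ_\cS},
\]
and we call the system \emph{decoupled} if $Y_\cS$ and $Y_{\cS^c}$ are independent for every $\cS$.

\begin{lem}\label{lem:share}
The DMS defined by a system has profile $f(\cS)=I(Y_\cS;X_0)$. If $\cF\subseteq\cJ_\cS$ and $\xi_\cF$ is independent of $Y_{\cS^c}$, then $v(\cS)\ge I(\xi_\cF;X_0)$. In particular, $v=f$ for a decoupled system.
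\end{lem}
\begin{proof}
Whatever the value of $\xi_j$, a proper subset of its shares is uniformly distributed. Hence, $X_\cS$ determines $Y_\cS$ and is generated from $Y_\cS$ with fresh randomness, which gives the profile.

For $i\in\cS$, let $U_i$ consist of Agent $i$'s shares of the $\xi_j$, $j\in\cF$. Then $U_\cS$ determines $\xi_\cF$. The agents in $\cS^c$ hold none of these shares, so $U_\cS$ and $X_{\cS^c}$ are generated from $\xi_\cF$ and $Y_{\cS^c}$, respectively, with independent randomness. Thus $I(U_\cS;X_0)=I(\xi_\cF;X_0)$ and $I(U_\cS;X_{\cS^c})=0$, and Lemma~\ref{lem:code}(b) applies. For a decoupled system, take $\cF=\cJ_\cS$ and use $v\le u_f\le f$.
\end{proof}

\begin{ex}\label{ex:simple}
Let $\cH$ be an intersecting family, i.e., a family of non-empty coalitions any two of which meet. Let $X_0$ be a uniform bit, and attach a copy of $X_0$ to each member of $\cH$. For every $\cS$, one of $\cJ_\cS$ and $\cJ_{\cS^c}$ is empty, so the system is decoupled. Hence, $v(\cS)=1$ if $\cS$ contains a member of $\cH$, and $v(\cS)=0$ otherwise.

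For $L\ge3$ and $\cH=\{\{1,2\},\{1,3\},\{2,3\}\}$, a point of the core would satisfy $2\ge2R(\{1,2,3\})\ge3$. The core is therefore empty.
\end{ex}

\subsection{An optimal secret-key rate allocation for arbitrary sources}\label{sec:alloc}

Since the core can be empty, we ask which fraction of its value can be promised to every coalition at once.

\begin{defn}
Let $\alpha_L$ be the maximum of $\sum_\cS\lambda_\cS$ over all weights $\lambda_\cS\ge0$ whose support is an intersecting family of subsets of $\cL$ and that satisfy $\sum_{\cS\ni i}\lambda_\cS\le1$ for all $i\in\cL$.
\end{defn}

If the smallest set in the support has size $k$, the total weight is at most $\min(k,L/k)$. Hence $\alpha_L\le\sqrt L$, $\alpha_1=\alpha_2=1$, and $\alpha_3=3/2$, the last value being attained by the three pairs. If $L=q^2+q+1$ with $q$ a prime power, the lines of a projective plane attain the bound and give $\alpha_L=q+\frac1{q+1}$. Since $\alpha_L$ is nondecreasing, the prime number theorem gives $\alpha_L/\sqrt L\to1$. These estimates are classical; see~\cite{CoS}.

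\begin{thm}\label{thm:approx}
For every DMS, the grand coalition achieves in one round a tuple $R$ such that
\[
R(\cL)=v(\cL)\qquad\text{and}\qquad R(\cS)\ge\frac{v(\cS)}{\alpha_L},\quad\forall\cS\subseteq\cL .
\]
For every $L$, there is a DMS for which no smaller constant can replace $\alpha_L$.
\end{thm}

The following lemma links the game $u_f$ to the region $\mathcal R$.

\begin{lem}\label{lem:marg}
For all $\cS,\cD\subseteq\cL$, we have $u_f(\cS)-u_f(\cS\setminus\cD)\le c(\cD)$.
\end{lem}
\begin{proof}
Let $\cQ\subseteq(\cS\setminus\cD)^c$ attain the minimum that defines $u_f(\cS\setminus\cD)$. Taking $\cT=\cQ\setminus\cS$ in~\eqref{uf} gives $u_f(\cS)\le f(\cS\cup\cQ)-f(\cQ\setminus\cS)$, so that
\begin{equation}\label{twoterms}
u_f(\cS)-u_f(\cS\setminus\cD)\le[f(\cQ)-f(\cQ\setminus\cS)]+[f(\cS\cup\cQ)-f((\cS\setminus\cD)\cup\cQ)].
\end{equation}
The sets $\cD_1\triangleq\cS\cap\cQ$ and $\cD_2\triangleq(\cS\cap\cD)\setminus\cQ$ are disjoint subsets of $\cD$. Order the agents by listing $\cQ\setminus\cS$, $\cD_1$, $\cS\setminus\cD$, $\cD_2$, and then the remaining ones. Let $\mathcal P_i$ be the set of predecessors of $i$, and let $r_i\triangleq I(X_i;X_0|X_{\mathcal P_i})\ge0$. The right-hand side of~\eqref{twoterms} equals $r(\cD_1)+r(\cD_2)\le r(\cD)$. By the chain rule,
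\[
r(\cD)\le\sum_{i\in\cD}I(X_i;X_0X_{\cD^c}|X_{\mathcal P_i\cap\cD})=c(\cD).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $x\in\mathbb R^L$ minimize $x(\cL)$ subject to $x(\cS)\ge u_f(\cS)$ for all non-empty $\cS$. The constraints for singletons give $x\ge0$. The dual program maximizes $\sum_\cS\lambda_\cS u_f(\cS)$ subject to $\lambda\ge0$ and $\sum_{\cS\ni i}\lambda_\cS=1$, $i\in\cL$.

Among the dual optima, choose one with the least total weight. As in~\cite{CoS}, its support is intersecting. Otherwise, we could subtract a small $t>0$ from the weights of two disjoint sets and add $t$ to the weight of their union. This would preserve feasibility, preserve optimality by Property~\ref{pro:u}, and lower the total weight. Hence $\sum_\cS\lambda_\cS\le\alpha_L$.

For any $\cD\subseteq\cL$, we now have
\begin{subequations}
\begin{align}
x(\cD)&=\sum_\cS\lambda_\cS\,[x(\cS)-x(\cS\setminus\cD)]\label{s1}\\
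&\le\sum_\cS\lambda_\cS\,[u_f(\cS)-u_f(\cS\setminus\cD)]\label{s2}\\
&\le\alpha_L\,c(\cD),\label{s3}
\end{align}
\end{subequations}
where \eqref{s1} uses the dual constraints, \eqref{s2} uses complementary slackness for $\cS$ and primal feasibility for $\cS\setminus\cD$, and \eqref{s3} uses Lemma~\ref{lem:marg}. Thus $x/\alpha_L\in\mathcal R$. The function $c$ is submodular by~\eqref{cut}, since $\ell$ is supermodular. By Property~\ref{pro:ed}, there is an $R\in\mathcal R$ with $R\ge x/\alpha_L$ and $R(\cL)=c(\cL)=v(\cL)$. It satisfies $R(\cS)\ge u_f(\cS)/\alpha_L\ge v(\cS)/\alpha_L$.

For optimality, take weights $\lambda$ that attain $\alpha_L$, and apply Example~\ref{ex:simple} to their support $\cH$. Any $R\ge0$ with $R(\cL)=v(\cL)=1$ satisfies $\sum_\cS\lambda_\cS R(\cS)\le1$. Hence, some $\cS\in\cH$ has $R(\cS)\le1/\alpha_L$, although $v(\cS)=1$.
\end{proof}

\section{How to obtain any superadditive game}\label{sec:any}

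Under~\eqref{markov}, the game is convex. Theorem~\ref{thm:universal} shows that, for arbitrary sources, superadditivity is essentially the only restriction on the one-way game. Theorem~\ref{thm:criterion} shows that the upper bound and the condition in Theorem~\ref{thm:bounds} are optimal given the profile. Both rest on the construction of Section~\ref{sec:plant}.

\begin{thm}\label{thm:universal}
\begin{itemize}
\item[(i)] For every $L$ and every strictly superadditive game $g$, there is a DMS with $v^\to=v^\leftrightarrow=g$. Conversely, $v^\to$ is always superadditive. Hence, the closure of the set of one-way value functions is the cone of superadditive games.
\item[(ii)] If $L\le3$, then for every superadditive game $g$ there is a DMS with $v^\to=v^\leftrightarrow=g$.
\item[(iii)] If $L\ge5$, then there is a superadditive game that is neither $v^\to$ nor $v^\leftrightarrow$ for any DMS.
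\end{itemize}
\end{thm}

\begin{thm}\label{thm:criterion}
Let $f:2^\cL\to\mathbb R_+$ be strictly increasing with $f(\emptyset)=0$. For every $\epsilon>0$, there is a DMS with profile $f$ such that
\[
u_f(\cS)-\epsilon\le v(\cS)\le u_f(\cS),\qquad\forall\cS\subseteq\cL .
\]
Consequently, all sources with profile $f$ have a non-empty core if and only if $\cC(u_f)\ne\emptyset$.
\end{thm}

\subsection{Prescribing information and independence together}\label{sec:plant}

Let $\cJ$ be a non-empty finite set, and let $w:2^\cJ\to\mathbb R_+$ be nondecreasing with $w(\emptyset)=0$. We call two disjoint sets $\cF,\cF'\subseteq\cJ$ \emph{separated} if $w(\cG\cup\cG')=w(\cG)+w(\cG')$ for all $\cG\subseteq\cF$ and $\cG'\subseteq\cF'$.

\begin{lem}\label{lem:plant}
For every $\epsilon>0$, there are random variables $X_0$ and $(\xi_j)_{j\in\cJ}$ such that
\begin{itemize}
\item[(a)] $|I(\xi_\cF;X_0)-w(\cF)|\le\epsilon$ for all $\cF\subseteq\cJ$;
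\item[(b)] $\xi_\cF$ and $\xi_{\cF'}$ are independent whenever $\cF$ and $\cF'$ are separated.
\end{itemize}
\end{lem}

The idea is to let each $\xi_j$ be a long random list of candidates for $X_0$. The information carried by several lists is then governed by the density of their intersection, which we can prescribe up to a constant factor. Defining a distribution from its intersection probabilities by inclusion--exclusion is an idea that we borrow from Shearer's work on the local lemma~\cite{Shearer}. For inequalities that an independence structure imposes on mutual informations, see~\cite{WG}.

\begin{proof}
Let $k\triangleq|\cJ|$ and $\theta\triangleq1/(2k)$, and fix an integer $n\ge(k\log(2k)+1)/\epsilon$. Define
\[
m(\cF)\triangleq\theta^{|\cF|}2^{-nw(\cF)},\qquad \mu(\cF)\triangleq\sum_{\cG\supseteq\cF}(-1)^{|\cG\setminus\cF|}m(\cG).
\]
Since $w$ is nondecreasing, $m(\cG)\le\theta^{|\cG\setminus\cF|}m(\cF)$ for $\cG\supseteq\cF$. Therefore,
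\[
\mu(\cF)\ge m(\cF)\big(2-(1+\theta)^k\big)\ge m(\cF)(2-\sqrt e)>0 .
\]
By M\"obius inversion, $\sum_{\cG\supseteq\cF}\mu(\cG)=m(\cF)$, and $m(\emptyset)=1$. Hence, $\mu$ is the distribution of a random set $\Pi\subseteq\cJ$ with $\PP[\Pi\supseteq\cF]=m(\cF)$.

If $\cF$ and $\cF'$ are separated, then $m(\cG\cup\cG')=m(\cG)m(\cG')$ for all $\cG\subseteq\cF$ and $\cG'\subseteq\cF'$. Containment probabilities determine the distribution of a random set, so $\Pi\cap\cF$ and $\Pi\cap\cF'$ are independent.

Let $\Pi_1,\dots,\Pi_M$ be independent copies of $\Pi$, and define
\[
\xi_j\triangleq\{x\in\{1,\dots,M\}:j\in\Pi_x\},\qquad \cI_\cF\triangleq\{x\in\{1,\dots,M\}:\Pi_x\supseteq\cF\}.
\]
Knowing $\xi_\cF$ is equivalent to knowing $(\Pi_x\cap\cF)_{x\le M}$, which proves (b).

Let $E\in\{0,1\}$ indicate the event $\cI_\cJ\ne\emptyset$. Draw $W$ uniformly from $\cI_\cJ$ if $E=1$, and uniformly from $\{1,\dots,M\}$ otherwise. By symmetry, $W$ is uniform on $\{1,\dots,M\}$. Given $\xi_\cF$, the sets $\Pi_x$, $x\in\cI_\cF$, are independent and identically distributed, and $\cI_\cJ\subseteq\cI_\cF$. Hence, given $\xi_\cF$ and $E=1$, the variable $W$ is uniform on $\cI_\cF$. It follows that
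\[
I(W;\xi_\cF E)=\mathbb E\Big[E\log\frac{M}{|\cI_\cF|}\Big],
\]
where the term inside the expectation is $0$ when $E=0$ and always lies in $[0,\log M]$.

Let $M\to\infty$. Then $\PP[E=0]=(1-m(\cJ))^M$ vanishes exponentially, and $|\cI_\cF|$ is binomial with parameters $M$ and $m(\cF)>0$. By Hoeffding's inequality, the expectation tends to $-\log m(\cF)$. Since $H(E)\to0$, we obtain
\[
I(W;\xi_\cF)\longrightarrow nw(\cF)+|\cF|\log(2k).
\]
Fix $M$ so that each of these quantities is within $1$ of its limit. Finally, let $X_0$ equal $W$ with probability $1/n$ and an erasure symbol otherwise, the erasure being independent of everything else. Then $I(\xi_\cF;X_0)=I(\xi_\cF;W)/n$, which proves (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

Let $\Gamma$ be the set of profiles of decoupled systems. By Lemma~\ref{lem:share}, every $g\in\Gamma$ equals both $v^\to$ and $v^\leftrightarrow$ for some DMS. Placing two independent decoupled systems side by side adds their profiles. Erasing $X_0$ with probability $1-t$ multiplies the profile by $t\in[0,1]$. Both operations preserve decoupling, so $\Gamma$ is a convex cone.

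\emph{Proof of (i).} Let $g$ be superadditive. Let $\cJ$ be the set of non-empty coalitions, each attached to itself, and define
\[
w(\cF)\triangleq\max\Big\{\sum_{s=1}^r g(\cT_s):\ r\ge0,\ \cT_1,\dots,\cT_r\in\cF\text{ pairwise disjoint}\Big\}.
\]
This function is nondecreasing, and $w(\cJ_\cS)=g(\cS)$ by superadditivity. Every member of $\cJ_\cS$ is disjoint from every member of $\cJ_{\cS^c}$, so these two families are separated. Lemma~\ref{lem:plant} thus yields a decoupled system whose profile is within $\epsilon$ of $g$. Hence, the closure of $\Gamma$ contains all superadditive games.

The strictly superadditive games form an open subset of $\mathbb R^{2^L-1}$. A convex set in finite dimension has the same interior as its closure, so they all belong to $\Gamma$.

The superadditivity of $v^\to$ is~\cite[Property 2]{CY}; see also~\cite[Theorem 7]{KW}. We recall the argument. Let disjoint coalitions $\cS$ and $\cT$ run one-way strategies on the same block, with transcripts $A_\cS$ and $A_\cT$. The pair $(K_\cT,A_\cT)$ can be generated from $X^N_{\cS^c}$, and symmetrically. Hence,
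\[
I(K_\cS K_\cT;A_\cS A_\cT X^N_{(\cS\cup\cT)^c})\le I(K_\cS;A_\cS X^N_{\cS^c})+I(K_\cT;A_\cT X^N_{\cT^c})
\]
and $I(K_\cS;K_\cT)\le I(K_\cS;X^N_{\cS^c})$, so that~\eqref{ach} holds for $\cS\cup\cT$.

\emph{Proof of (ii).} The game $g'(\cS)\triangleq g(\cS)-\sum_{i\in\cS}g(\{i\})$ is nonnegative, nondecreasing, and zero on singletons. For $t>0$, the family $\{\cS:g'(\cS)\ge t\}$ is upward closed. It is also intersecting, because its members have at least two elements and $L\le3$. Its indicator function is thus in $\Gamma$ by Example~\ref{ex:simple}, and so is the indicator function of $\{\cS:i\in\cS\}$. The game $g$ is a finite nonnegative combination of these functions.

\emph{Proof of (iii).} Let $g(\cS)$ be the largest number of pairwise disjoint sets among $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{4,5\}$, $\{5,1\}$ that are contained in $\cS$. This game is superadditive. Suppose that $v=g$ for a DMS with profile $f$, so that $f(\cL)=2$. Each set $\cS$ in the chain
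\begin{equation}\label{chain}
\{1,2\}\subset\{1,2,3\}\supset\{2,3\}\subset\{2,3,4\}\supset\{3,4\}
\end{equation}
has $g(\cS)=g(\cS^c)=1$. By Theorem~\ref{thm:bounds}, $1=v(\cS)\le f(\cS)$ and $1=v(\cS^c)\le2-f(\cS)$. Hence $f(\cS)=1$ along the chain.

We conclude with a double Markovity argument. If $\cS\subset\cS'$ and $f(\cS)=f(\cS')$, then $I(X_0;X_{\cS'}|X_\cS)=0$, so the posterior distributions of $X_0$ given $X_\cS$ and given $X_{\cS'}$ coincide almost surely. Following~\eqref{chain}, the posterior $J$ of $X_0$ given $X_{\{3,4\}}$ is also the posterior given $X_{\{1,2\}}$. Thus $J$ is a function of $X_{\{1,2\}^c}$ and $I(X_{\{1,2\}};X_0|J)=0$. By~\eqref{conv}, $v(\{1,2\})=0$, a contradiction.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $\cJ$ contain two elements $(\cT,0)$ and $(\cT,1)$ for each non-empty coalition $\cT$, both attached to $\cT$. Define
\[
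w(\cF)\triangleq\max\Big\{f(\cT_0)+\sum_{s=1}^r u_f(\cT_s)\Big\},
\]
where the maximum is over $r\ge0$ and pairwise disjoint $\cT_0,\dots,\cT_r$ such that $(\cT_s,1)\in\cF$ for $s\ge1$, and either $\cT_0=\emptyset$ or $(\cT_0,0)\in\cF$. This function is nondecreasing.

By repeated use of~\eqref{uf}, the expression being maximized is at most $f(\cT_0\cup\dots\cup\cT_r)$. The choice $\cT_0=\cS$ then shows that $w(\cJ_\cS)=f(\cS)$. For $\cS\ne\emptyset$, we also have $w(\{(\cS,1)\})=u_f(\cS)$. The sets $\{(\cS,1)\}$ and $\cJ_{\cS^c}$ are separated, because $\cS$ can be appended to any admissible choice from $\cJ_{\cS^c}$.

Let $\kappa>0$ be the smallest increment $f(\cS\cup\{i\})-f(\cS)$, $i\notin\cS$, and let $\delta\in(0,1)$. Apply Lemma~\ref{lem:plant} to $(1-\delta)w$ with accuracy $\delta\kappa/2$. The resulting system has a profile $f'$ within $\delta\kappa/2$ of $(1-\delta)f$. Hence, $g\triangleq f-f'$ is nondecreasing and $g(\emptyset)=0$.

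We realize $g$ by a second, independent system, as in~\cite{FHKP}. Let $0=g_0<\dots<g_p$ be the values of $g$, and let $B_1,\dots,B_p$ be independent with $H(B_t)=g_t-g_{t-1}$. Give $(B_1,\dots,B_p)$ to the base station, and attach $(B_t)_{t:\,g_t\le g(\cT)}$ to each non-empty $\cT$. This system has profile $g$.

The two systems together have profile $f$. Lemma~\ref{lem:share} with $\cF=\{(\cS,1)\}$ gives
\[
v(\cS)\ge(1-\delta)u_f(\cS)-\delta\kappa/2,
\]
which is at least $u_f(\cS)-\epsilon$ for small $\delta$. The upper bound on $v$ and the sufficiency of $\cC(u_f)\ne\emptyset$ come from Theorem~\ref{thm:bounds}. Conversely, suppose that each source just constructed has a point $R^\epsilon$ in its core. These points lie in $[0,f(\cL)]^L$, and any of their limit points as $\epsilon\to0$ belongs to $\cC(u_f)$.\hfill$\square$

\section{Two-way communication and failure of superadditivity}\label{sec:two}

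The converse in Theorem~\ref{thm:universal}(i) is stated for one-way strategies only. This restriction is necessary, because a message that the base station sends to help one agent can expose the key of another.

\begin{prop}\label{prop:twoway}
There is a DMS with $L=3$ such that $v^\leftrightarrow(\{1,2\})<v^\leftrightarrow(\{1\})+v^\leftrightarrow(\{2\})$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:two}.
\end{proof}

\begin{rem}
This phenomenon produces no new cores. Let $\hat v(\cS)$ be the maximum of $\sum_s v^\leftrightarrow(\cS_s)$ over the partitions $(\cS_s)_s$ of $\cS$. The game $\hat v$ is superadditive. Property~\ref{pro:u} and Theorem~\ref{thm:bounds} give $v^\leftrightarrow\le\hat v\le u_f$, so $\hat v(\cL)=v^\leftrightarrow(\cL)$, and therefore $\cC(\hat v)=\cC(v^\leftrightarrow)$.
\end{rem}

\section{Concluding Remarks}\label{sec:concl}

We have removed the Markov hypothesis from the stability analysis of many-to-one secret-key generation. For an arbitrary source, the grand coalition can guarantee each coalition a fraction $1/\alpha_L$ of its value, and in general no more. Exact stability is guaranteed when $\cC(u_f)\ne\emptyset$, and this condition is optimal for strictly increasing profiles. In the one-way model, superadditivity is the only non-strict linear inequality constraint on the game.

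Several questions are not settled here. We give no formula for $v(\cS)$ that is valid for every individual source. In the two-way model, such a formula would solve the two-user problem of~\cite{Maurer}, for which even the best bound of the form~\eqref{conv} can be positive when the capacity is zero~\cite{PGR}. We do not know whether every superadditive game with $L=4$ is a value function, nor exactly which non-superadditive games occur in the two-way model. Finally, our codes come from random binning, whereas those of~\cite{CY} are explicit.

\appendices

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

We use three known results.
\begin{itemize}
\item \emph{Sandwich theorem~\cite{Frank}.} If $a$ is supermodular, $b$ is submodular, $a\le b$, and $a(\emptyset)=b(\emptyset)=0$, then some vector $\rho$ satisfies $a(\cT)\le\rho(\cT)\le b(\cT)$ for all $\cT$.
\item \emph{Slepian--Wolf coding~\cite{Cover}.} Suppose that the $U_i^N$, $i\in\cS'$, are binned independently and uniformly at rates $\rho_i$, with $\rho(\cT)>H(U_\cT|U_{\cS'\setminus\cT}Y)$ for all non-empty $\cT\subseteq\cS'$. Then $U^N_{\cS'}$ can be decoded from the bin indices and $Y^N$ with vanishing average error probability.
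\item \emph{Distributed leftover hash lemma~\cite[Lemma 5]{CY}.} Let the $F_i$ be independent uniformly random functions with $r_i$ output bits, independent of $(W_i)_i$. Averaged over these functions, the variational distance between the distribution of $(F_i(W_i))_i$ and the uniform one is at most $\big(\sum_{\cT\ne\emptyset}2^{r(\cT)-H_\infty(W_\cT)}\big)^{1/2}$, where $H_\infty$ is the min-entropy.
\end{itemize}

\emph{Step 1: Reduction.} The function $h(\cT)=H(U_\cT|X_{\cS^c})+H(U_{\cS\setminus\cT}|X_0)-H(U_\cS|X_0)$ is submodular. Let $\cT_0$ be a minimizer of $h$ of largest size. Set $\cS'\triangleq\cS\setminus\cT_0$ and
\[
h'(\cT)\triangleq h(\cT\cup\cT_0)-h(\cT_0),\qquad\cT\subseteq\cS'.
\]
Then $h'$ is submodular, and it is positive on non-empty sets. We show below that every $R\in\mathbb R_+^{\cS'}$ with $R(\cT)\le h'(\cT)$ for all $\cT\subseteq\cS'$ is achievable, with rate zero for the agents in $\cT_0$.

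This proves (a). Indeed, its hypothesis forces $h\ge0$, so $h(\cT_0)=0$, $R(\cT_0)=0$, and $R(\cT)\le h(\cT\cup\cT_0)=h'(\cT)$. It also proves (b), because Property~\ref{pro:ed} provides such an $R$ with $R(\cS')=h(\cS)-h(\cT_0)\ge h(\cS)$.

\emph{Step 2: Communication rates.} The agents in $\cT_0$ publish $U_i^N$. Let $Y\triangleq(X_0,U_{\cT_0})$ and $Z\triangleq(X_{\cS^c},U_{\cT_0})$. By the chain rule,
\[
h'(\cT)=H(U_\cT|Z)-H(U_\cT|U_{\cS'\setminus\cT}X_0)\le H(U_\cT|Z)-H(U_\cT|U_{\cS'\setminus\cT}Y).
\]
As the achievable set is closed, we may scale $R$ down slightly and assume that $R(\cT)<h'(\cT)$ for non-empty $\cT$. For a small $\eta>0$, the sandwich theorem then gives $\rho$ such that
\[
H(U_\cT|U_{\cS'\setminus\cT}Y)+\eta|\cT|\le\rho(\cT)\le H(U_\cT|Z)-R(\cT)-3\eta|\cT|,\qquad\forall\cT\subseteq\cS'.
\]

\emph{Step 3: Binning.} Agent $i\in\cS'$ applies to $U_i^N$ a random function with $r_i\triangleq\lceil N\rho_i\rceil+\lceil NR_i\rceil$ output bits. It publishes the first $\lceil N\rho_i\rceil$ bits as $A_i$ and keeps the others as $K_i$. By Slepian--Wolf coding, the base station recovers $U^N_{\cS'}$, and hence the keys.

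Let $\Theta$ be the event that $p(U_\cT^N|Z^N)\le2^{-N(H(U_\cT|Z)-\eta)}$ for all non-empty $\cT\subseteq\cS'$. By Hoeffding's inequality, $\PP[\Theta^c]$ decays exponentially in $N$. The sequences $z$ with $\PP[\Theta|Z^N=z]<1/2$ have total probability at most $2\PP[\Theta^c]$. Given any other $z$ and $\Theta$, the min-entropy of $U_\cT^N$ is at least $N(H(U_\cT|Z)-\eta)-1$, whereas $r(\cT)\le N(H(U_\cT|Z)-3\eta)+2L$. Applying the leftover hash lemma to these conditional distributions, we get
\[
\mathbb E\,\mathbb V\big(p_{A_{\cS'}K_{\cS'}Z^N},\,p_{\mathrm{unif}}\,p_{Z^N}\big)\le6\,\PP[\Theta^c]+2^{(3L+1)/2-N\eta},
\]
where the expectation is over the random functions. By Markov's inequality, there are fixed functions for which the error probability vanishes and this distance decays exponentially. Since the keys have $O(N)$ bits, the continuity of entropy yields the last two conditions in~\eqref{ach}; see~\cite[Remark 1]{CY}.\hfill$\square$

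\section{Proof of Proposition~\ref{prop:twoway}}\label{app:two}

Let $U$, $B$, $B'$ be uniform on $\mathbb F_3$, let $\Sigma$ be uniform on $\{1,-1\}\subset\mathbb F_3$, and let $X=(X(b))_{b\in\mathbb F_3}$ consist of three uniform bits, all these variables being independent. Define $Z\triangleq(\Sigma,U+\Sigma B)$ and
\[
X_0\triangleq(U,B,X(B)),\qquad X_1\triangleq U,\qquad X_2\triangleq X,\qquad X_3\triangleq(B',X(B'),Z).
\]
Since $U$ is independent of $(X_2,X_3)$, we have $v^\leftrightarrow(\{1\})\ge\log3$. If the base station announces $B^N$, then Agent 2 and the base station both know $X(B)$ at every position. Lemma~\ref{lem:code}(b), applied with $B$ appended to every observation, gives
\[
v^\leftrightarrow(\{2\})\ge H(X(B)|B,X_1,X_3)=2/3 .
\]
Since $(U,Z)$ determines $B$, we also have $H(X_0|X_3)=\log3+2/3$. Suppose that $\{1,2\}$ achieves this sum-rate, with keys $K=(K_1,K_2)$ and transcript $A=(A_t)_t$. We derive a contradiction in three steps.

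\emph{Step 1: The transcript reveals almost nothing about $X_0^N$.} By~\eqref{ach} and Fano's inequality,
\begin{equation}\label{full}
NH(X_0|X_3)-o(N)\le H(K|A,X_3^N)\le H(X_0^N|A,X_3^N)+o(N),
\end{equation}
so that $I(X_0^N;A|X_3^N)=o(N)$. Consider the terms $I(X_0^N;A_t|X^N,X_3^N,A^{t-1})$. If Agent 2 sends $A_t$, the term is zero. Otherwise, $A_t$ depends only on $(X_0^N,A^{t-1})$, and the term equals
\[
H(A_t|X^N,X_3^N,A^{t-1})-H(A_t|X_0^N,A^{t-1})\le I(X_0^N;A_t|X_3^N,A^{t-1}).
\]
Summing over $t$ gives $I(X_0^N;A|X^N,X_3^N)=o(N)$. As $B'^N$ is independent of $(U^N,B^N,X^N,\Sigma^N,A)$, we deduce that
\begin{equation}\label{noleak}
I(U^N;A|X^N,Z^N)=o(N).
\end{equation}

\emph{Step 2: The transcript is almost independent of $(U^N,B^N)$.} Fix $\sigma\in\{1,-1\}^N$, and define coordinatewise $P\triangleq U^N+\sigma B^N$ and $Q\triangleq U^N-\sigma B^N$. The variables $P$, $Q$, $X^N$ are independent, $(P,Q)$ is in bijection with $(U^N,B^N)$, and $P+Q=2U^N$. Hence,
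\begin{align*}
I(U^N,B^N;A|X^N)&=I(P;A|X^N)+I(Q;A|X^N,P)\\
&\le I(P;A|X^N,Q)+I(Q;A|X^N,P)\\
&=I(U^N;A|X^N,Q)+I(U^N;A|X^N,P).
\end{align*}
The vector $\Sigma^N$ is independent of $(U^N,B^N,X^N,A)$ and has the same distribution as $-\Sigma^N$. Averaging over $\sigma$ and using~\eqref{noleak}, we obtain
\begin{equation}\label{indep}
I(U^N,B^N;A,X^N)=I(U^N,B^N;A|X^N)\le2I(U^N;A|X^N,Z^N)=o(N).
\end{equation}

\emph{Step 3: Agent 3 can simulate the base station.} By Marton's inequality~\cite{Marton}, a distribution $p$ and a product distribution $q$ on $N$ coordinates can be coupled so that the expected number of differing coordinates is at most $\sqrt{ND(p\|q)}$. Apply it to the distribution of $(U^N,B^N)$ given $(A,X^N)$, with $q$ uniform. By~\eqref{indep} and Jensen's inequality, we obtain a uniform pair $(\tilde U^N,\tilde B^N)$ that is independent of $(A,X^N)$ and differs from $(U^N,B^N)$ in $o(N)$ positions on average.

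Let $\tilde X_0\triangleq(\tilde U,\tilde B,X(\tilde B))$ at each position. Fano's inequality, applied position by position, gives $H(X_0^N|\tilde X_0^N)=o(N)$. Therefore,
\[
H(K_2|A,\tilde X_0^N)\le H(K_2|A,X_0^N)+H(X_0^N|\tilde X_0^N)=o(N).
\]
Now $K_2$ is a function of $(A,X^N)$. The triple $(A,X^N,\tilde B^N)$ is distributed as $(A,X^N,B'^N)$, and $\tilde U^N$ is independent of it. Hence, $H(K_2|A,X_3^N)\le H(K_2|A,\tilde X_0^N)=o(N)$. Finally, $K_1$ is a function of $(U^N,A)$, so
\[
H(K|A,X_3^N)\le N\log3+o(N),
\]
which contradicts~\eqref{full}. Since the achievable set is closed, $v^\leftrightarrow(\{1,2\})<\log3+2/3$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{CY} R.~A. Chou and A.~Yener, ``Secret-key generation in many-to-one networks: An integrated game-theoretic and information-theoretic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~8, pp.~5144--5159, 2019; arXiv:1710.04643.
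\bibitem{Maurer} U.~Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, pp.~733--742, 1993.
\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, pp.~1121--1132, 1993.
\bibitem{ZLLS} H.~Zhang, Y.~Liang, L.~Lai, and S.~Shamai, ``Multi-key generation over a cellular model with a helper,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{CoS} Y.~Bachrach, E.~Elkind, R.~Meir, D.~Pasechnik, M.~Zuckerman, J.~Rothe, and J.~S. Rosenschein, ``The cost of stability in coalitional games,'' in \emph{Proc. Int. Symp. Algorithmic Game Theory}, 2009; arXiv:0907.4385.
\bibitem{FHKP} O.~Farr\`as, T.~B. Hansen, T.~Kaced, and C.~Padr\'o, ``On the information ratio of non-perfect secret sharing schemes,'' Cryptology ePrint Archive, Paper 2014/124.
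\bibitem{Edmonds} J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970, pp.~69--87.
\bibitem{Shapley} L.~S. Shapley, ``Cores of convex games,'' \emph{Int. J. Game Theory}, vol.~1, pp.~11--26, 1971.
\bibitem{BL} J.~Benaloh and J.~Leichter, ``Generalized secret sharing and monotone functions,'' in \emph{Proc. CRYPTO}, 1988, pp.~27--35.
\bibitem{Shearer} J.~B. Shearer, ``On a problem of Spencer,'' \emph{Combinatorica}, vol.~5, pp.~241--245, 1985.
\bibitem{WG} C.~Wang and A.~Gohari, ``Ribbons from independence structure: Hypercontractivity, $\Phi$-mutual information, and matrix $\Phi$-entropy,'' arXiv:2601.18516, 2026.
\bibitem{KW} M.~Koashi and A.~Winter, ``Monogamy of entanglement and other correlations,'' arXiv:quant-ph/0310037, 2003.
\bibitem{PGR} J.~Pauwels, N.~Gisin, and R.~Renner, ``Bipartite bound information exists,'' arXiv:2607.25838, 2026.
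\bibitem{Frank} A.~Frank, ``An algorithm for submodular functions on graphs,'' \emph{Ann. Discrete Math.}, vol.~16, pp.~97--120, 1982.
\bibitem{Cover} T.~M. Cover, ``A proof of the data compression theorem of Slepian and Wolf for ergodic sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, pp.~226--228, 1975.
\bibitem{Marton} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, pp.~445--446, 1986.
\end{thebibliography}

\end{document}
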